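\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\Capa}{\mathrm{Cap}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{Efficient Near-Optimal Codes for Repeat Channels:\\ A Short Proof by Counting Substrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A repeat channel replaces each input bit by a random number of copies of itself. Pernice, Li and Wootters \cite{PLW22} proved that if this number has finite variance, then rates arbitrarily close to capacity are attained with linear-time encoding, quasi-linear-time decoding and failure probability $e^{-\Omega(n)}$. We give a short elementary proof of their theorem, which needs only a finite mean.

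We keep their outer code, but use neither Dobrushin's coding theorem nor any ergodic theory, mutual information, trimming channel or balanced inner code. We take an arbitrary code for the channel, send several of its codewords and a checksum between two buffers, and run its decoder on every substring. The analysis rests on the fact that a string has only quadratically many substrings. A variant handles insertions, deletions and substitutions of bounded length.
\end{abstract}

\section{Introduction}

Let $\DD$ be a distribution on the non-negative integers. The $\DD$-repeat channel draws an independent sample from $\DD$ for each input bit and outputs that many copies of the bit. A Bernoulli $\DD$ gives the binary deletion channel, and a Poisson $\DD$ gives the Poisson repeat channel. The receiver is not told which input bit produced which output bit, and the capacity is unknown even in these two cases; see the survey \cite{CR21}.

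Good codes can be built without knowing the capacity. Guruswami and Li \cite{GL19} and Con and Shpilka \cite{CS22} came within a constant factor of the deletion capacity, using concatenated codes whose inner codewords are separated by buffers of zeros. Polar codes reach capacity for the deletion channel and some of its relatives \cite{TPFV22,PT21}. Rubinstein \cite{Rub22} showed, by a recursive construction, that any code for the deletion or Poisson repeat channel can be made efficient at a small cost in rate. Pernice, Li and Wootters \cite{PLW22} then treated every $\DD$ of finite variance, with exponentially small failure probability. Theirs is the simplest proof of this result that we know of, and the later work of Con and Ribeiro \cite{CR25} on correlated errors follows the same route.

That route has two obstacles to pass. Part of an inner codeword may be received as a long run of zeros and be mistaken for a buffer. Also, the receiver cannot see exactly where a buffer stops and a codeword starts. In \cite{PLW22} both are handled by a specially structured inner code, obtained from Dobrushin's coding theorem \cite{Dob67} for stationary ergodic inputs.

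In this paper we prove the same theorem starting from nothing more than the definition of capacity, which supplies an unstructured code of some length $m$. For the first obstacle, we make the buffers \emph{longer than the codewords}, and recover the rate by placing many codewords between two buffers. For the second, we \emph{never locate the codeword boundaries}. Decoding all substrings between two buffers gives a list of $O(m^2)$ messages that includes the true ones. One extra codeword carries a checksum with exponentially many possible values, which picks the true messages out of the list in the right order.

The architecture of an outer insertion/deletion code with buffers is that of \cite{GL19,CS22,PLW22}, and buffers go back to \cite{SZ99,GW17}. Treating the starting code as a black box follows \cite{Rub22}. Selecting from a list with a hash is a known technique \cite{Gur03,Lan04}. It is also well known that a boundary position is worth only $O(\log m)$ bits; this appears in entropy form in \cite[Lemma 3.2]{PLW22}. Our contribution is to combine these ideas with long, shared buffers so that no structure theorem is needed.

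\subsection{Organization}
Section~\ref{sec:prelim} contains definitions and the results we quote. Section~\ref{sec:main} describes the code, compares it with that of \cite{PLW22}, and proves the main theorem. Section~\ref{sec:ext}, on which the main theorem does not depend, adapts the argument to insertions and substitutions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $|w|$ for the length of a string, $uv$ for concatenation, and $0^r$ for a run of $r$ zeros. A \emph{substring} is contiguous and may be empty. Logarithms are binary, and \emph{quasi-linear} means $O(n\operatorname{polylog} n)$.

\subsection{Basic Concepts}
The following definitions agree with those of \cite{PLW22}.

\begin{defn}
On input $x_1\dots x_n$, the \emph{repeat channel} $\RC_\DD$ outputs $\omega_1$ copies of $x_1$, then $\omega_2$ copies of $x_2$, and so on, where the $\omega_i$ are independent samples from $\DD$. We write $\mu$ for the mean of $\DD$. The channel is \emph{square-integrable} if $\DD$ has a finite second moment.
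\end{defn}

\begin{defn}
A \emph{code} specifies, for each length $m$, a set $A$ of $N=N_m$ messages, an encoder $c:A\to\{0,1\}^m$ and a decoder $d:\{0,1\}^*\to A$. Its \emph{rate} is $\lim_m \frac1m\log N_m$. It is \emph{sound} for a channel if a uniformly random message, encoded and sent through the channel, is decoded wrongly with probability tending to $0$. The \emph{capacity} $\Capa$ is the supremum of the rates of sound codes.
\end{defn}

From probability we use the weak law of large numbers, Markov's inequality, and Hoeffding's inequality \cite{Hoe63}: if $Z_1,\dots,Z_k\in[0,M]$ are independent and $\lambda>0$, then $\pr\big(\sum_j (Z_j-\E Z_j)\ge\lambda k\big)\le e^{-2\lambda^2k/M^2}$.

\subsection{Worst-case insertion/deletion codes}
The \emph{edit distance} between two strings is the least number of single-symbol insertions and deletions that turns one into the other. The only coding result we quote is the outer code that \cite{PLW22} also quotes. It concerns adversarial errors over a large alphabet, and is the case $\eps=\delta$ of \cite[Theorem 2.4]{HRS19}.

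\begin{thm}[\cite{HS17,HRS19}]\label{thm:outer}
For every $\delta\in(0,\frac12)$ there is a finite alphabet $\Sigma$ and, for all large $\ell$, an explicit code in $\Sigma^\ell$ with at least $(1-2\delta)\ell$ message symbols, whose decoder recovers the message from any string within edit distance $\delta\ell$ of its codeword. Encoding takes time linear in $\ell$, and decoding takes time quasi-linear in $\ell$.
\end{thm}

\section{Main Result}\label{sec:main}

For square-integrable channels, the following is \cite[Theorem 3.1]{PLW22}.

\begin{thm}\label{thm:main}
Let $\DD$ have finite mean and let $\eps>0$. There is a sound code for $\RC_\DD$ of rate at least $\Capa-\eps$, with a linear-time encoder and a quasi-linear-time decoder. At block length $n$, every message is decoded wrongly with probability $e^{-\Omega(n)}$.
\end{thm}

Implied constants depend on $\DD$ and $\eps$. Like the decoder of \cite{PLW22}, ours begins with a linear-time scan of the received string, whose length is random with mean $\mu n$. The rest of its work is quasi-linear in $n$ in the worst case.

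\subsection{Construction}\label{sec:construction}

If $\Capa=0$, a code with a single message suffices. So assume $\Capa>0$, which forces $\mu>0$. Fix any sound code $(A,c,d)$ of rate $R>\max(0,\Capa-\eps)$, and call it the \emph{base code}. Choose $\delta\in(0,\frac12)$ and an integer $s\ge2$ such that
\begin{equation}\label{eq:rate}
(1-2\delta)\,\frac{s-1}{s+10}\,R>\Capa-\eps .
\end{equation}
The last parameter is the length $m$ of the base code, a large constant chosen after $\delta$ and $s$. Put $L=\lceil 2\mu m\rceil$, and note that $N=|A|=2^{(R+o(1))m}$ grows exponentially with $m$. We use three notions.

\begin{itemize}
\item The \emph{frame} of a tuple $a=(a_1,\dots,a_s)\in A^s$ is the following string of length $B=(s+10)m$:
\[
0^{5m}\,c(a_1)\,c(a_2)\cdots c(a_s)\,0^{5m}.
\]
\item The \emph{list} of a binary string $w$ is $\Lambda(w)=\{d(u): u\text{ is a substring of }w\}$, so that $|\Lambda(w)|\le(|w|+1)^2$. A tuple $a$ \emph{fits} $w$ if every $a_i$ lies in $\Lambda(w)$.
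\item A \emph{cluster} of a binary string is a maximal substring that begins and ends with a one and does not contain $0^{2L}$. Every one lies in exactly one cluster, and successive clusters are at least $2L$ zeros apart.
\end{itemize}

The inner code is a set $\CC_{in}\subseteq A^s$ of at least $N^{s-1}/2$ tuples, given by Lemma~\ref{lem:inner} below. Let $\Sigma$ be the alphabet of Theorem~\ref{thm:outer}. Let $t$ be the largest integer with $|\Sigma|^t\le|\CC_{in}|$, and identify $\Sigma^t$ with a subset of $\CC_{in}$.

To encode at block length $n$, put $k=\lfloor n/B\rfloor$ and proceed as follows.
\begin{enumerate}
\item Apply the outer code of length $tk$, and cut the result into $k$ blocks in $\Sigma^t$.
\item Output the frames of these blocks in order, followed by $n-kB$ zeros.
\end{enumerate}
To decode a received string $y$:
\begin{enumerate}
\item Go through the clusters $z$ of $y$ from left to right. If $|z|\le sL$ and exactly one block in $\Sigma^t$ fits $0^Lz0^L$, write that block down. Otherwise skip $z$.
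\item Apply the outer decoder to the blocks written down. (Give up if there are more than $2k$, as they are then outside its decoding radius.)
\end{enumerate}

Forming a frame and decoding a cluster are lookups in tables of constant size, so the running times follow from Theorem~\ref{thm:outer}. The outer message has room for $\lfloor(1-2\delta)k\rfloor$ groups of $t$ symbols, and we store $\lfloor t\log|\Sigma|\rfloor=(s-1)\log N-O_\delta(1)$ message bits in each. The rate is therefore $(1-2\delta)\lfloor t\log|\Sigma|\rfloor/B$. This tends to the left side of \eqref{eq:rate} as $m\to\infty$, so it exceeds $\Capa-\eps$ for large $m$.

\subsection{Technical Comparison With \cite{PLW22}}

\paragraph{Source of the Inner Code.} In \cite{PLW22} the inner code is sampled from a capacity-achieving stationary ergodic process, so the proof depends on Dobrushin's theorem. Here any sound code serves, and no formula for the capacity is used.

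\paragraph{False Buffers.} Their buffers are short compared with a codeword. They therefore need all codewords to be locally balanced, which they derive from the ergodic theorem \cite[Proposition 3.4]{PLW22}. With long buffers it is enough that each received base codeword contains a one.

\paragraph{Boundaries.} They show, by mutual information estimates and a truncation of $\DD$, that trimming zeros from the output preserves the information rate \cite[Lemmas 3.2 and A.1]{PLW22}. We add the checksum, whose analysis is one union bound.

\paragraph{Error Accounting.} They distinguish four kinds of error. Each of our frames has its own two buffers, so a good frame is decoded whatever happens to its neighbors, and one estimate covers all bad frames.

\paragraph{Explicitness.} The two constructions are explicit in the same sense. Each consists of the outer code and an inner code of constant size, which can be found by exhaustive search.

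\subsection{Proof of Correctness}

We first show that a frame is usually received well, then that such a frame is decoded correctly, and finally that the other frames cause few edits.

\begin{defn}
Send the frame of $a\in\CC_{in}$ through the channel. Write the output as $Y=UV_1\cdots V_sU'$, where $U,U'$ come from the buffers and $V_i$ comes from $c(a_i)$. The transmission is \emph{good} if the following hold, and \emph{bad} otherwise:
\begin{enumerate}
\item[(G1)] $|U|$ and $|U'|$ lie in $[2L,3L]$, and $|V_i|\le L$ for every $i$;
\item[(G2)] for every $i$, we have $d(V_i)=a_i$ and $V_i$ contains a one;
\item[(G3)] no tuple of $\CC_{in}$ other than $a$ fits $Y$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:inner}
For each $m$ there is a set $\CC_{in}\subseteq A^s$ of size at least $N^{s-1}/2$ such that the transmission of every $a\in\CC_{in}$ is bad with probability at most $p_m$, where $p_m\to0$ as $m\to\infty$.
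\end{lem}

\begin{proof}
Take a uniformly random function $h:A^{s-1}\to A$ as the checksum, and start with the code $\{(x,h(x)):x\in A^{s-1}\}$. Send $a=(x,h(x))$ for a uniformly random $x$. Probabilities are over $h$, $x$ and the channel noise, which are independent.

By the weak law of large numbers, $|U|/m$ and $|U'|/m$ tend to $5\mu$ and $|V_i|/m$ tends to $\mu$ in probability. Since $L/m\to2\mu$, (G1) fails with probability $o(1)$.

Each $a_i$ is uniform on $A$, so $\pr(d(V_i)\ne a_i)=o(1)$ by soundness. If $d(V_i)=a_i$ and $|V_i|\le L$ but $V_i$ contains no one, then $a_i\in\Lambda(0^L)$, which has probability at most $(L+1)/N$. So the probability that (G1) holds and (G2) fails is $o(1)$.

Now condition on $x$, $h(x)$ and the noise, and suppose (G1) holds. This fixes $Y$, and $|\Lambda(Y)|\le Q:=((s+6)L+1)^2$. The values $h(x')$ with $x'\ne x$ are still uniform. For $(x',h(x'))$ to fit $Y$, the tuple $x'$ must be one of the at most $Q^{s-1}$ elements of $\Lambda(Y)^{s-1}$, and $h(x')$ must land in $\Lambda(Y)$. Hence (G3) fails with conditional probability at most $Q^s/N$. This is $o(1)$, since $Q^s$ is polynomial in $m$ and $N$ is exponential.

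The transmission is thus bad with some probability $q_m\to0$. Fix an $h$ for which this probability is at most $q_m$. By Markov's inequality, at least half of the tuples $(x,h(x))$ have a bad transmission with probability at most $p_m:=2q_m$. Let $\CC_{in}$ consist of these. Discarding the others can only help (G3).
\end{proof}

\begin{lem}\label{lem:good}
Suppose the transmission of a block $a\in\Sigma^t$ is good. Whatever happens to the other frames, the ones in its output $Y$ are exactly the ones of a single cluster of $y$, and the decoder writes down $a$ for that cluster.
\end{lem}

\begin{proof}
Let $z$ be the part of $V=V_1\cdots V_s$ from its first one to its last one, so $|z|\le sL$. Each $V_i$ contains a one and fewer than $L$ zeros, so $z$ does not contain $0^{2L}$. The strings $U$ and $U'$ consist of at least $2L$ zeros each. Hence $z$ is a cluster of $y$, and $0^Lz0^L$ is a substring of $Y$. Moreover $V$ is a substring of $0^Lz0^L$, because $V$ has fewer than $L$ zeros at either end. Therefore
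\[
\Lambda(V)\subseteq\Lambda(0^Lz0^L)\subseteq\Lambda(Y).
\]
By (G2) the block $a$ fits $0^Lz0^L$, and by (G3) no other block does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rate and running times were checked in Section~\ref{sec:construction}. Fix a message, and let $Y_1,\dots,Y_k$ be the outputs of its frames. The zeros after the last frame do not affect the clusters. Define
\[
Z_j=\begin{cases}0&\text{if the $j$th transmission is good,}\\
1+(\text{number of clusters of the string }Y_j)&\text{if it is bad.}\end{cases}
\]
These variables are independent, since $Z_j$ depends only on the noise in frame $j$.

From the blocks sent, delete those whose transmission is bad. From the blocks written down, delete those whose cluster does not come from a good transmission. By Lemma~\ref{lem:good}, the two remaining sequences are equal. The clusters in the second deletion are disjoint, and each contains a cluster of some bad $Y_j$. So at most $\sum_jZ_j$ blocks were deleted in all, and the edit distance over $\Sigma$ is at most $t\sum_jZ_j$. Decoding therefore succeeds whenever $\sum_jZ_j\le\delta k$.

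All copies of an input one lie in the same cluster, so $Z_j\le B+1$. Clusters are at least $2L$ apart, so also $Z_j\le(2+|Y_j|/(2L))\one_{\mathrm{bad}}$. The length $|Y_j|$ is a sum of $B$ repetition counts $\omega\sim\DD$. For any $\tau>0$, each satisfies $\omega\one_{\mathrm{bad}}\le\tau\one_{\mathrm{bad}}+\omega\one_{\omega>\tau}$. Since $B/(2L)\le(s+10)/(4\mu)$, we get
\[
\E Z_j\le 2p_m+\frac{s+10}{4\mu}\Big(\tau p_m+\E[\omega\one_{\omega>\tau}]\Big).
\]
Because $\mu<\infty$, the last expectation tends to $0$ as $\tau\to\infty$. Taking first $\tau$ and then $m$ large gives $\E Z_j\le\delta/2$ for every $j$ and every message. With $m$ now fixed, Hoeffding's inequality yields
\[
\pr\Big(\sum_{j=1}^kZ_j>\delta k\Big)\le\exp\Big(-\frac{\delta^2k}{2(B+1)^2}\Big)=e^{-\Omega(n)}.\qedhere
\]
\end{proof}

\section{Extensions to More General Channels}\label{sec:ext}

A \emph{Dobrushin channel} independently replaces each input bit by a random binary string, whose distribution depends on the bit. Section 4 of \cite{PLW22} sketches an extension to square-integrable channels of this kind, under a bias condition that lets buffers be recognized by their density of ones. We treat an incomparable class, with bounded replacement strings and no bias condition. A buffer is now recognized by the fact that its list contains no message in use.

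\begin{thm}
The conclusion of Theorem~\ref{thm:main} holds for every Dobrushin channel whose replacement strings have length at most a constant $K$.
\end{thm}

\begin{proof}
Assume $\Capa>0$. After renaming the input bits if necessary, the replacement of a zero has mean length $\nu>0$. Fix a base code as before. Put $L=Km$, so that $|V_i|\le L$ always. Use buffers of $b=\lceil3L/\nu\rceil$ zeros, so that $B=sm+2b$. Choose $\delta$ and $s$ such that $(s-1)R>2K$ and \eqref{eq:rate} holds with $6K/\nu$ in place of $10$.

\emph{Inner code.} We will have $\CC_{in}\subseteq S^s$ for a set $S\subseteq A$. Call a transmission good if $|U|,|U'|\ge2L$, the lists $\Lambda(U)$ and $\Lambda(U')$ are disjoint from $S$, $d(V_i)=a_i$ for all $i$, and (G3) holds.

Choose $S$ uniformly among the subsets of size $\lfloor N/m^3\rfloor$, and then choose $h:S^{s-1}\to S$ and $x\in S^{s-1}$ uniformly. Each of the four conditions fails with probability $o(1)$. The first follows from the law of large numbers. For the second, $U$ is independent of $S$, so $\Lambda(U)$ meets $S$ with probability at most $(Kb+1)^2/m^3$, and likewise for $U'$. The third follows from soundness, as each $a_i$ is still uniform on $A$. For (G3), the union bound of Lemma~\ref{lem:inner} gives $(KB+1)^{2s}/|S|$. Fix $S$ and $h$ and keep half of the tuples as in that lemma, so that each has a bad transmission with probability at most $p_m\to0$.

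In a good transmission $a$ is the only tuple of the code that fits $V=V_1\cdots V_s$. So fewer than $2^{2L+1}$ tuples admit a good transmission with $|V|\le2L$, and we discard these too. Since $(s-1)R>2K$, they form a vanishing fraction, and $\log|\CC_{in}|=((s-1)R+o(1))m$ as before.

\emph{Decoder.} Mark each position of $y$ that is covered by a substring $u$ with $|u|\le L$ and $d(u)\in S$. In place of clusters use \emph{segments}, the maximal intervals of marked positions that are longer than $2L$. For each segment of length at most $KB$, write down the block that fits it, if there is exactly one. This takes linear time.

\emph{Correctness.} In a good transmission all of $V$ is marked, and no marking substring lies inside $U$ or $U'$. A marked position of $U$ or $U'$ is therefore either in the same marked interval as $V$, or among the first or last $L-1$ positions of $Y$. The $L$th position from either end of $Y$ is too far from $V$ to share a marking substring with it, so it is unmarked. Thus the marked interval containing $V$ is a segment inside $Y$, and it is decoded to $a$. Any other marked interval that meets only good outputs stays within $L-1$ positions of one junction between frames, so it is too short to be a segment.

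A bad output has length at most $KB$, so it meets at most $2+KB/(2L)$ segments. The same holds for the output of the padding after the last frame. Put $M=3+KB/(2L)$, which is bounded independently of $m$, and let $Z_j$ be $M$ if the $j$th transmission is bad and $0$ otherwise. As before, decoding succeeds whenever $M+\sum_jZ_j\le\delta k$. For large $m$ we have $\E Z_j\le Mp_m\le\delta/2$, and Hoeffding's inequality completes the proof.
\end{proof}

\end{document}
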